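# A Breuer–Major Theorem for the Whole Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X_k\}_{k\in\mathbb Z}$ be a stationary Gaussian process with values in a separable Hilbert space and with spectral density bounded below. We find the asymptotic law, in total variation, of the unordered sample $\{X_1,\dots,X_n\}$. If the autocorrelation operators at nonzero lags are summable in trace norm, this law is contiguous to that of an independent sample. The likelihood ratio converges to the density of the Breuer–Major limit with respect to the classical Gaussian limit. Limit theorems for arbitrary symmetric statistics therefore pass from independent to dependent data. In finite dimensions, the same holds under the Breuer–Major condition of any order $q$, after a random polynomial correction of degree $q-2$. We also show that, even under long memory, the sample can be placed between two independent samples of sizes $(1\pm o(1))n$. Finally, the Breuer–Major theorem holds in a separable Banach space, or uniformly over a class of functions, exactly when the classical central limit theorem does. Counterexamples show that the hypotheses cannot be dropped.

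## 1 Introduction

Let $\{X_k\}_{k\in\mathbb Z}$ be a centered stationary Gaussian process in a separable Hilbert space $\mathcal H_1$, with marginal law $\gamma$. Let $\{X_k^*\}$ be i.i.d. with the same marginal. Breuer–Major theorems give conditions under which

$$S_n=\frac1{\sqrt n}\sum_{k=1}^nG[X_k],\qquad \mathrm E\,G[X_1]=0,\tag{1.1}$$

satisfies a central limit theorem (CLT). For real-valued $X_k$ and $G$, Breuer and Major [10] showed that it suffices for $G\in L^2(\gamma)$ to have Hermite rank $q$ and for the correlations to be $q$-summable. Arcones [2] treated vector-valued $X_k$. Düker and Zoubouloglou [13] allowed both $X_k$ and $G[X_k]$ to take values in Hilbert spaces.

Other parts of the theory of independent samples have been carried over one at a time. Empirical processes are studied in [2, 4, 11], for half-lines or under entropy conditions, and maxima in [7]. Convergence in total variation is proved in [1] for Malliavin differentiable $G$. The invariance principle of [23] was recently obtained under a second moment alone [5, 19, 22]. Each of these results needs its own proof.

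This work addresses the question behind such results: how does a Gaussian sample satisfying the Breuer–Major condition differ from an independent one? The ordered samples are typically asymptotically singular. However, (1.1) and many other statistics depend only on the set $\{X_1,\dots,X_n\}$, and we determine the asymptotic law of this set.

In the real-valued case the answer is as follows. Suppose that $X_k$ has unit variance, summable correlations $\rho(v)$ and a spectral density without zeros. Let $\mathbb P_n$ be the law of the sample listed in uniformly random order. Then $\mathbb P_n$ and $\gamma^{\otimes n}$ are mutually contiguous, and

$$\log\frac{d\mathbb P_n}{d\gamma^{\otimes n}}(x)=\frac12\sum_{m\ge1}\bigg[\Big(1-\frac1{\lambda_m}\Big)\Big(\sum_{k=1}^n\frac{H_m(x_k)}{\sqrt{n\,m!}}\Big)^2-\log\lambda_m\bigg]+o_P(1),\tag{1.2}$$

where $H_m$ are the Hermite polynomials and $\lambda_m=\sum_v\rho(v)^m$. The change of variance found by Breuer and Major is thus the only trace that the dependence leaves in the unordered sample. Every consistency result, rate in probability and asymptotic expansion proved for a symmetric statistic of independent data remains true. Limit laws follow from Le Cam's third lemma. No smoothness, moment or entropy condition on the statistic is involved.

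Theorem 3.1 proves (1.2) for Hilbert space-valued processes, and Theorem 3.2 extends it to long memory. Theorem 3.3 places the sample between two nested independent samples of almost equal size. Theorem 3.4 characterizes the maps $G$, with values in an arbitrary separable Banach space, for which (1.1) satisfies a CLT.

The proofs face three difficulties. The first is that the second moment of the likelihood ratio can be infinite. We therefore split off a white noise and condition on the remaining signal, which makes the observations independent with different laws. Their average density is itself a Breuer–Major sum with values in the Hilbert space $L^2(\gamma)$. A limit theorem of the kind proved in [13], for this one map, then governs all symmetric statistics.

The second difficulty is to compare a shuffled product measure with the power of its average marginal. Han and Niles-Weed [14] bounded the $\chi^2$-divergence between the two, and we use their argument to obtain domination. Their bound does not identify the likelihood ratio. We identify it by computing the exact limit of its second moment, in the spirit of small subgraph conditioning [16]. Related asymptotics for permanents appear in [15, 21].

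The third difficulty is that, under long memory, the chaoses of order below $q$ fluctuate on scales larger than $n^{-1/2}$. We remove them by a transport map of Cornish–Fisher type. To allow zeros of the spectral density in Theorem 3.4, we use the paving theorem of Marcus, Spielman and Srivastava [20].

The closest earlier result that we know is due to de Bernardini, Gallesco and Popov [8]. For Markov chains with regular transition densities, they bound the total variation distance between the occupation field and that of an i.i.d. sample, uniformly in $n$. Our processes need not be Markov or strongly mixing, and we obtain the limiting likelihood ratio. The form of Theorem 3.3 is borrowed from random graph theory [18], and its Poisson construction is that of soft local times [24].

Section 2 collects notation and standard facts. Section 3 states the results and discusses the assumptions. Section 4 develops the decomposition, and Section 5 contains the proofs. Applications are in Section 6 and auxiliary results in Section 7.

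## 2 Preliminaries

*Notation and terminology:* The covariance operator of $X_1$ is assumed injective, and $d\doteq\dim\mathcal H_1\le\infty$. We write $L^2=L^2(\gamma)$, with norm $\|\cdot\|_2$, and $L^2_0$ for its centered elements. The operator and trace norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\mathcal S_1}$. The *shuffled law* of a random $n$-tuple is its law after an independent uniform permutation. For $g\in L_0^2$ and $x\in\mathcal H_1^n$, put

$$\mathbb G_n(g)\doteq n^{-1/2}\sum_{k=1}^ng(x_k).$$

Unless another law is specified, $x=(X_1,\dots,X_n)$. We write $\mathbb G_n^*$ when $x=(X_1^*,\dots,X_n^*)$.

*Hermite expansions:* Let $W_u$, $u\in\mathcal H_1$, be the white noise map of $\gamma$. As in [13], the autocorrelation operators are defined by

$$\langle R(v)u,u'\rangle=\mathrm E\,[W_u(X_0)W_{u'}(X_v)].$$

For any orthonormal basis $\{e_j\}$, the coordinates $W_{e_j}$ identify $(\mathcal H_1,\gamma)$ with $\mathbb R^d$ under the standard Gaussian product measure, up to null sets.

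Let $\mathcal W_q\subset L^2_0$ be the sum of the Wiener chaoses of order at least $q$, that is, the functions of Hermite rank at least $q$. Elements of different chaoses are uncorrelated at all lags. For $g,g'$ in the $m$-th chaos, identified isometrically with symmetric tensors,

$$\mathrm E\,g(X_0)g'(X_v)=\langle R(v)^{\otimes m}g,g'\rangle,\qquad \|g\|_p\le(p-1)^{m/2}\|g\|_2\quad(p\ge2).\tag{2.1}$$

If $\sum_v\|R(v)\|_{\rm op}^q<\infty$, define a bounded operator $\Lambda$ on $\mathcal W_q$ by

$$\langle\Lambda g,g'\rangle\doteq\sum_{v\in\mathbb Z}\mathrm E\,g(X_0)g'(X_v).$$

Extend it to $L_0^2$ as the identity on the chaoses of order below $q$. By [13, Theorem 3.1], $\mathbb G_n(g)\Rightarrow N(0,\langle\Lambda g,g\rangle)$ for every $g\in\mathcal W_q$.

*Gaussian likelihood ratios:* Let $Z$ be an isonormal process on $L_0^2$. Let $A$ be a positive invertible operator on $L_0^2$ such that $A-I$ is trace-class, with eigenvalues $\lambda_j$ and orthonormal eigenbasis $\{\phi_j\}$. Put

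$$\ell_A(Z)\doteq\exp\Big(\frac12\sum_j\big[(1-\lambda_j^{-1})Z(\phi_j)^2-\log\lambda_j\big]\Big).\tag{2.2}$$

By Kakutani's theorem, this is the density of the centered Gaussian process with covariance $A$ with respect to $Z$. We define $\ell_A(\mathbb G_n)$ by the same formula. Under $\gamma^{\otimes n}$ the series converges in $L^1$, uniformly in $n$. Hence $(\ell_A(\mathbb G_n),\mathbb G_n)\Rightarrow(\ell_A(Z),Z)$ under $\gamma^{\otimes n}$. Convergence of processes indexed by $L_0^2$ always refers to finite-dimensional distributions.

*Contiguity:* We use three results of Le Cam [25, Section 3.10]. The symbol $dP/dQ$ denotes the density of the absolutely continuous part.

- If $dP_n/dQ_n$ converges in law under $Q_n$ to a strictly positive variable of mean one, then $P_n$ and $Q_n$ are mutually contiguous.
- If moreover $(\Phi_n,dP_n/dQ_n)\Rightarrow(\Phi,L)$ under $Q_n$, then under $P_n$ the law of $\Phi_n$ converges to $\mathrm E[L\,1_{\{\Phi\in\cdot\}}]$.
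- If $p_n=1+h_n/\sqrt n$ are probability densities and $h_n\to h$ in $L^2$, then under $\gamma^{\otimes n}$
$$\prod_{k\le n}p_n(x_k)=\exp\big(\mathbb G_n(h)-\tfrac12\|h\|_2^2\big)+o_P(1).\tag{2.3}$$

*Empirical processes:* Let $\mathcal G\subset L_0^2$ be countable, with $\sup_{g\in\mathcal G}|g|<\infty$ almost everywhere. Write $\|\cdot\|_{\mathcal G}$ for the supremum over $\mathcal G$, and let

$$\mathcal G(\delta)\doteq\{g-g':g,g'\in\mathcal G,\ \|g-g'\|_2<\delta\}.$$

The class is *Donsker* if $\mathbb G_n^*$ converges in law in $\ell^\infty(\mathcal G)$ to a tight limit. This holds if and only if $\mathcal G$ is totally bounded in $L^2$ and $\|\mathbb G_n^*\|_{\mathcal G(\delta_n)}\to0$ whenever $\delta_n\to0$. The last convergence may be taken either in probability or in mean [25, Corollary 2.3.12].

## 3 Main results

### 3.1 Statements

We use two sets of assumptions, each with an integer $q\ge1$.

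**Assumption 3.1.** We have

$$\sum_{v\ne0}\|R(v)\|_{\mathcal S_1}^q<\infty.\tag{3.1}$$

Moreover, there is a trace-class operator $\Sigma\ge0$ on $\mathcal H_1$ with $\|\Sigma\|_{\rm op}<1$ such that, for all finitely supported sequences $\{u_k\}\subset\mathcal H_1$,

$$\operatorname{Var}\sum_kW_{u_k}(X_k)\ge\sum_k\langle(I-\Sigma)u_k,u_k\rangle.\tag{3.2}$$

**Assumption 3.2.** We have $d<\infty$ and (3.1). The total mass of the absolutely continuous part of the spectral measure is an invertible matrix.

For $d<\infty$, condition (3.1) is the Breuer–Major condition, and (3.2) says that the spectral density is bounded below. Let $\mathbb P_n$ be the shuffled law of $(X_1,\dots,X_n)$.

**Theorem 3.1 (Breuer–Major for the whole sample).** *Suppose Assumption 3.1 holds with $q=1$. Then $\Lambda$ is invertible, $\Lambda-I$ is trace-class, and $\mathbb P_n$ and $\gamma^{\otimes n}$ are mutually contiguous. Under either law,*

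$$\frac{d\mathbb P_n}{d\gamma^{\otimes n}}=\ell_\Lambda(\mathbb G_n)+o_P(1).$$

By contiguity these densities are uniformly integrable. Hence $\mathbb P_n$ is within $o(1)$ in total variation of $\min\{\ell_\Lambda(\mathbb G_n),M_n\}\,\gamma^{\otimes n}$ when $M_n\to\infty$ slowly enough.

For $q\ge2$ the sample mean may be much larger than $n^{-1/2}$, so a correction is needed.

**Theorem 3.2.** *Suppose Assumption 3.1 holds with $q\ge2$ and $d<\infty$. On an extension of the probability space, there are random polynomial maps $u_n:\mathcal H_1\to\mathcal H_1$ of degree at most $q-2$, with coefficients tending to zero in probability, such that all conclusions of Theorem 3.1 hold for the shuffled law of $(X_k+u_n(X_k))_{k\le n}$.*

The correction is a translation for $q=2$ and an affine map for $q=3$. Le Cam's results therefore give the following transfer principle.

**Corollary 3.1.** *Suppose the assumptions of Theorem 3.1 or 3.2 hold with $q\le3$. Let $\Phi_n$ be symmetric measurable functions on $\mathcal H_1^n$ with values in a Polish space. If $q=2$, assume that they are translation invariant. If $q=3$, assume that they are invariant under affine maps with positive determinant.*

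1. *For any Borel sets $B_n$, we have $P(\Phi_n(X)\in B_n)\to1$ if and only if $P(\Phi_n(X^*)\in B_n)\to1$.*
2. *If $(\Phi_n(X^*),\mathbb G_n^*)\Rightarrow(\Phi,Z)$, then the law of $\Phi_n(X)$ converges to $\mathrm E[\ell_\Lambda(Z)1_{\{\Phi\in\cdot\}}]$.*

The next two theorems hold for every $q$, with no correction.

**Theorem 3.3 (Sandwich theorem).** *Suppose Assumption 3.1 holds. There are $\varepsilon_n\to0$ and, for each $n$, a coupling of $(X_k)_{k\le n}$ with $\{X_k^*\}$ such that, with probability tending to one,*

$$\{X_k^*:k\le(1-\varepsilon_n)n\}\subset\{X_k:k\le n\}\subset\{X_k^*:k\le(1+\varepsilon_n)n\},$$

*where all indices start at one. If $d<\infty$, one can take $\varepsilon_n=n^{-c}$ for some $c>0$.*

**Theorem 3.4 (Breuer–Major in every Banach space).** *Suppose Assumption 3.1 or 3.2 holds. Let $\mathcal G\subset\mathcal W_q$ be countable, with $\sup_{g\in\mathcal G}|g|<\infty$ almost everywhere. If $\mathcal G$ is Donsker, then $\mathbb G_n$ converges in law in $\ell^\infty(\mathcal G)$ to a tight centered Gaussian process with covariance $\langle\Lambda g,g'\rangle$. Under Assumption 3.1 the converse also holds.*

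*In particular, let $B$ be a separable Banach space, and let $G:\mathcal H_1\to B$ be measurable with $b^*\circ G\in\mathcal W_q$ for all $b^*\in B^*$. If $G[X_1]$ satisfies the i.i.d. CLT in $B$, then (1.1) satisfies a CLT in $B$. Under Assumption 3.1 the two properties are equivalent.*

### 3.2 Discussion on assumptions

Assumption 3.1 covers causal invertible ARMA processes with $q=1$. It covers fractional Gaussian noise with Hurst index $H\in[1/2,1)$, with any $q>1/(2-2H)$. For $q=1$ and any $d$, condition (3.2) follows from (3.1) when the spectral density is invertible at each frequency; see Lemma 7.1. An example is the autoregressive model $R(v)=\psi^{|v|}$ of [13], when $\psi\ge0$ is trace-class and $\|\psi\|_{\rm op}<1$.

If $d<\infty$ and $q\le2$, then (3.1) makes the spectral measure absolutely continuous. In this case Assumption 3.2 is just the Breuer–Major condition.

For $d=\infty$, condition (3.1) is stronger than the operator norm condition of [13], and some strengthening is unavoidable. If one $R(v)$, $v\neq0$, is not Hilbert–Schmidt, then the law of $(X_0,X_v)$ is singular to $\gamma^{\otimes2}$ by the Feldman–Hájek theorem. The conclusions of Theorems 3.1 and 3.3 then fail. We do not know whether Hilbert–Schmidt norms suffice in (3.1), or whether Theorems 3.1–3.3 extend to spectral densities with isolated zeros of finite order away from the origin.

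The following examples show what fails without the assumptions. In them, a set is identified with its centered indicator.

**Example 3.1 (Condition (3.2) cannot be dropped).** Let $d=1$, and take a smooth spectral density supported in $[-1/2,1/2]$. Let $n=2m$. The $m$-th order differences of $X$ have standard deviation at most $2^{-m}$. With probability tending to one, all $m$ such differences of $(X_1,\dots,X_n)$ are therefore at most $n2^{-m}$ in absolute value.

For an i.i.d. tuple, successive conditioning bounds the probability of this event by $(n2^{-m})^m$. A sample of size $2n$ contains at most $(2n)^n$ ordered $n$-tuples, and $(2n)^n(n2^{-m})^m\to0$. So the conclusions of Theorems 3.1 and 3.3 fail.

**Example 3.2 (Operator norms do not suffice in Theorem 3.4).** Let $d=\infty$ and $R(v)=2^{-|v|}I$. The theorem of [13] then applies to every square integrable Hilbert space-valued $G$.

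Fix $m\ge2$ and put $\epsilon=m^{-4}$. Call two points *linked* if the average product of the signs of their first $N$ coordinates is at least $\pi^{-1}\arcsin 2^{-m}$. This depends only on their orthants in $\mathbb R^N$. Choose $N$ so large that two independent points are linked with probability at most $\epsilon$, while $X_1,\dots,X_m$ are pairwise linked with probability at least $1/2$.

Let $\mathcal C_m$ consist of the unions of at most $m$ pairwise linked orthants. Each has measure at most $\sqrt\epsilon$. Thus $\|\mathbb G_m\|_{\mathcal C_m}\ge\sqrt m/2$ with probability at least $1/2$.

Now consider $n$ independent points. If $j$ of them lie in one set of $\mathcal C_m$, there are at least $j(j-1)$ linked ordered pairs. The largest such $j$ therefore has mean at most $1+n\sqrt\epsilon$, which gives $\mathrm E\|\mathbb G_n^*\|_{\mathcal C_m}\le3$ for $n\le1/\epsilon$. For larger $n$, summing fourth moments over the orthants gives the bound $m(1/n+3\epsilon)^{1/4}\le3$.

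Let $G$ have the coordinates $2^{-j}(1_C-\gamma(C))$, for $C\in\mathcal C_{16^j}$ and $j\ge1$. It is bounded and $c_0$-valued. It satisfies the i.i.d. CLT, because the blocks beyond the $j$-th contribute at most $3\cdot2^{-j}$ in mean, uniformly in $n$. Yet $\|S_{16^j}\|\ge2^{j-1}$ with probability at least $1/2$.

**Example 3.3 (The Breuer–Major condition alone does not suffice for $q=3$).** Let $d=1$. Take a symmetric spectral measure whose support has upper box dimension at most $3/4$ and whose correlations are $O(|v|^{-0.35})$. A Brownian image of a Cantor measure of dimension $3/8$ provides one [17, Chapter 17]. Then (3.1) holds with $q=3$.

Cover the support by $O(n^{0.76})$ intervals of length $1/n$. On each, expand $\omega\mapsto e^{ik\omega}$, $k\le n$, to order $\lceil\log n\rceil$. By the spectral representation, with probability tending to one $(X_k)_{k\le n}$ is within $n^{-10}$, in the maximum norm, of a fixed subspace of dimension at most $n^{0.77}$. It is then within $2n^{-10}$ of some point $z$ in a fixed set of cardinality at most $\exp(n^{0.8})$.

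Let $C_z\subset\mathbb R$ be the closed $2n^{-10}$-neighborhood of $\{z_1,\dots,z_n\}$, so that $\gamma(C_z)\le2n^{-9}$. Then $\max_z\mathbb G_n(C_z)\ge\sqrt n/2$ with probability tending to one. Bernstein's inequality gives, for every $m$,

$$\mathrm E\max_z|\mathbb G_m^*(C_z)|\le C\min\{\sqrt m,\,1+n^{0.8}/\sqrt m\}\le C'n^{0.4}.$$

The components of $1_{C_z}$ along $H_1$ and $H_2$ are $O(n^{-4})$, so subtracting them changes these estimates negligibly. Do so, multiply by $n^{-0.45}$, and collect the resulting functions over $n=2^j$. This gives a $c_0$-valued $G$ of Hermite rank at least three that satisfies the i.i.d. CLT, while $S_n$ is not tight.

## 4 A conditional decomposition of the sample

### 4.1 Signal and noise

Assume (3.1), and fix a trace-class $\Sigma\ge0$ with $\|\Sigma\|_{\rm op}<1$. Call $J\subset\mathbb Z$ *regular* if (3.2) holds for sequences supported in $J$. We use coordinates in which $\Sigma$ is diagonal, with eigenvalues $\sigma_j$.

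On a regular set, the kernel $R(l-k)-(I-\Sigma)1_{\{k=l\}}$ is nonnegative definite. We may therefore write

$$X_k=Y_k+\xi_k,\qquad k\in J,$$

where the $\xi_k$ are i.i.d. $N(0,I-\Sigma)$ and independent of the Gaussian process $Y$. Each $Y_k$ has covariance $\Sigma$.

By Mehler's formula, the operator $g\mapsto\mathrm E[g(X_k)\mid Y_k]$ sends the normalized Hermite polynomial of multi-index $\boldsymbol l$ to $\prod_j\sigma_j^{l_j/2}$ times the corresponding polynomial of the standardized $Y_k$. Its squared Hilbert–Schmidt norm is $\prod_j(1-\sigma_j)^{-1}<\infty$, so it has a square integrable kernel.

Given $Y$, the $X_k$ are thus independent with densities $f_k=f(Y_k,\cdot)$ with respect to $\gamma$, and $\mathrm E\|f_k\|_2^2<\infty$. The operator

$$K\doteq\mathrm E\,(f_k-1)\otimes(f_k-1)$$

on $L_0^2$ is trace-class and acts as $\Sigma^{\otimes m}$ on the $m$-th chaos. In particular $\|K\|_{\rm op}=\|\Sigma\|_{\rm op}<1$.

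For regular sets $J_n\subset\{1,\dots,n\}$, decompose

$$p_n\doteq\frac1n\sum_{k\in J_n}f_k=\frac{|J_n|}n+\bar p_n,\qquad \bar p_n=\sum_{m=1}^{q-1}a_{n,m}+\frac{h_n}{\sqrt n},\tag{4.1}$$

where $a_{n,m}$ is in the $m$-th chaos and $h_n\in\mathcal W_q$. Put

$$\Delta_n(\varepsilon)\doteq n\int_{\{|\bar p_n|>\varepsilon\}}\bar p_n^{\,2}\,d\gamma.$$

**Lemma 4.1.**

1. *We have $\mathrm E\|a_{n,m}\|_2^2=o(n^{-m/q})$ and $\sup_n\mathrm E\|h_n\|_2^2<\infty$. The sequence $\{h_n\}$ is tight in $L^2$.*
2. *For each $\varepsilon>0$, $\Delta_n(\varepsilon)\to0$ in probability. If $d<\infty$, then $n^{2c}\Delta_n(n^{-c}/4)\to0$ in probability for all small $c>0$.*
3. *Suppose Assumption 3.1 holds and $J_n=\{1,\dots,n\}$. Then $h_n$ converges in law to a centered Gaussian element of $\mathcal W_q$ whose covariance is the restriction of $\Lambda-I+K$. Consequently $\Lambda-I$ is trace-class and $\Lambda\ge I-K$.*

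*Proof:* (1) Let $C(v)$ be the lag-$v$ covariance operator of the projections of the $f_k$ on $\mathcal W_q$. Then $C(0)=K$ on $\mathcal W_q$. For $v\ne0$, conditional independence and (2.1) show that $C(v)$ acts as $R(v)^{\otimes m}$ on the $m$-th chaos. We set $C(v)=0$ for lags that occur in no $J_n$.

We always have $\|C(v)\|_{\mathcal S_1}\le\mathrm E\|f_k\|_2^2$. For large $|v|$,

$$\|C(v)\|_{\mathcal S_1}\le\sum_{m\ge q}\|R(v)\|_{\mathcal S_1}^m\le2\|R(v)\|_{\mathcal S_1}^q.$$

Thus $\mathrm E\|h_n\|_2^2\le\sum_v\|C(v)\|_{\mathcal S_1}<\infty$. For finite-rank projections $\Pi_N\uparrow I$,

$$\sup_n\mathrm E\|(I-\Pi_N)h_n\|_2^2\le\sum_v\|(I-\Pi_N)C(v)\|_{\mathcal S_1}\to0,$$

which proves tightness. In the same way,

$$\mathrm E\|a_{n,m}\|_2^2\le \frac1n\Big(\operatorname{Tr}K+\sum_{0<|v|<n}\|R(v)\|_{\mathcal S_1}^m\Big).$$

Apply Hölder's inequality separately on $|v|\le\delta n$ and $|v|>\delta n$. Letting $n\to\infty$ and then $\delta\to0$ shows that this is $o(n^{-m/q})$.

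(2) With $a_n=\sum_{m<q}a_{n,m}$,

$$\Delta_n(\varepsilon)\le4n(2/\varepsilon)^{4q-2}\|a_n\|_{4q}^{4q}+4\int_{\{|h_n|>\varepsilon\sqrt n/2\}}h_n^2\,d\gamma.\tag{4.2}$$

By (2.1) and part (1), $\|a_n\|_{4q}^{4q}=O_P(n^{-2})$. The last integral tends to zero in probability, because the squares of the elements of a compact subset of $L^2$ are uniformly integrable.

Suppose $d<\infty$. The $m$-th chaos has dimension at most $(m+1)^d$, and every lag covariance of $Y$ has norm at most $\|\Sigma\|_{\rm op}$. The $m$-th chaos component of $h_n$ therefore has mean square at most $C(m+1)^d\|\Sigma\|_{\rm op}^{m-q}$. By (2.1), $\|h_n\|_{2+\delta}=O_P(1)$ whenever $(1+\delta)\|\Sigma\|_{\rm op}<1$. The last term of (4.2) is then $O_P((\varepsilon\sqrt n)^{-\delta})$, which gives the second claim.

(3) Let $g\in\mathcal W_q$ be a polynomial in finitely many coordinates. Then

$$\langle h_n,g\rangle=n^{-1/2}\sum_{k\le n}\mathrm E[g(X_k)\mid Y_k]$$

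is a Breuer–Major sum of rank at least $q$ in finitely many coordinates of $Y$. It is asymptotically normal by [2], with variance $\sum_v\langle C(v)g,g\rangle=\langle(\Lambda-I+K)g,g\rangle$. Such $g$ are dense in $\mathcal W_q$, so tightness completes the proof. ∎

### 4.2 Shuffled product measures

In this subsection, $f_{n,1},\dots,f_{n,n}\in L^2$ are arbitrary probability densities. Their average is $p_n$, and $\mu_n\doteq p_n\gamma$. Consider the following conditions.

- **(a)** $n^{-1}\sum_k(f_{n,k}-1)\otimes(f_{n,k}-1)$ converges in trace norm to an operator $K$ with $\|K\|_{\rm op}<1$.
- **(b)** $\max_k\|f_{n,k}\|_2^2=o(n)$.
- **(c)** $n\int_{\{|p_n-1|>\varepsilon\}}(p_n-1)^2d\gamma\to0$ for every $\varepsilon>0$.

Under Assumption 3.1, the densities of Section 4.1 satisfy (a)–(c) in probability. Indeed, $Y$ is ergodic because its covariances tend to zero, so (a) is the ergodic theorem in $\mathcal S_1$. Condition (b) follows from $\mathrm E\|f_1\|_2^2<\infty$, and (c) is Lemma 4.1(2).

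Fix a refining sequence of finite partitions $\mathcal A_r$ of $\mathcal H_1$ into sets of positive measure, generating the Borel sets up to null sets. Let $V_r\subset L_0^2$ be the space of $\mathcal A_r$-measurable functions. Put

$$\ell^{(r)}(Z)\doteq\mathrm E[\ell_{I-K}(Z)\mid Z(g),\,g\in V_r],\qquad\eta_r^2\doteq\mathrm E|\ell_{I-K}(Z)-\ell^{(r)}(Z)|^2.$$

The function $\ell^{(r)}$ is the likelihood ratio on $V_r$ of the Gaussian law whose covariance is the compression of $I-K$. It is continuous, and it is bounded because $K\ge0$. A direct computation from (2.2) gives

$$\mathrm E\,\ell_{I-K}(Z)^2=\det(I-K^2)^{-1/2},\tag{4.3}$$

so $\eta_r\to0$ by martingale convergence.

Let $L_n$ be the density, with respect to $\mu_n^{\otimes n}$, of the shuffled law of $\bigotimes_kf_{n,k}\gamma$. Put $Z_n(g)\doteq\mathbb G_n(g)-\sqrt n\int g\,d\mu_n$.

**Lemma 4.2.** *If the densities are deterministic and satisfy (a)–(c), then for each $r$,*

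$$\|L_n-\ell^{(r)}(Z_n)\|_{L^2(\mu_n^{\otimes n})}\to\eta_r.$$

*In particular, $L_n\Rightarrow\ell_{I-K}(Z)$ under $\mu_n^{\otimes n}$.*

*Proof:* We write $f_k$ for $f_{n,k}$. Let $\psi_k=f_k/p_n-1\in L^2(\mu_n)$. These functions are centered, and $\sum_k\psi_k=0$.

*Step 1: the covariance of the $\psi_k$.* Multiplication by $\sqrt{p_n}$ is an isometry from $L^2(\mu_n)$ into $L^2$. We claim that

$$\frac1n\sum_k\|\sqrt{p_n}\,\psi_k-(f_k-1)\|_2^2\to0.\tag{4.4}$$

Fix $\varepsilon\le1/2$. Where $|p_n-1|\le\varepsilon$, the $k$-th difference is at most $C\varepsilon(f_k+1)$. By (a), this region contributes $O(\varepsilon^2)$. On the complement, $\sum_kf_k^2\le n^2p_n^2$ gives

$$\frac1n\sum_k\big(p_n\psi_k^2+(f_k-1)^2\big)\le np_n+np_n^2+1\le C_\varepsilon\, n(p_n-1)^2.$$

By (c), this region contributes $o(1)$, and (4.4) follows.

Let $\kappa_{n,i}$ be the ordered eigenvalues of $n^{-1}\sum_k\psi_k\otimes\psi_k$. By (a) and (4.4), they converge in $\ell^1$ to the eigenvalues $\kappa_i$ of $K$. By (b) and (4.4), $\max_k\|\psi_k\|^2=o(n)$.

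*Step 2: domination, following [14].* For a uniform permutation $\pi$, let $\Psi_j=\mathrm E\,\psi_{\pi(1)}\otimes\dots\otimes\psi_{\pi(j)}$. Then

$$L_n(x)=\mathrm E\prod_k\big(1+\psi_{\pi(k)}(x_k)\big)=\sum_{U\subset\{1,\dots,n\}}\Psi_{|U|}(x_U).$$

The terms are orthogonal, so $\|L_n\|^2=\sum_jT_{n,j}$ with $T_{n,j}=\binom nj\|\Psi_j\|^2$.

Let $\zeta$ be a standard complex Gaussian vector in the complexified span of the $\psi_k$. Put $z_k=\langle\zeta,\psi_k\rangle$, and let $e_j$ be the $j$-th elementary symmetric polynomial. Symmetric tensors satisfy $\mathrm E|\langle\zeta^{\otimes j},\Psi\rangle|^2=j!\|\Psi\|^2$. Since $\langle\zeta^{\otimes j},\Psi_j\rangle=e_j(z)/\binom nj$,

$$T_{n,j}=\frac{\mathrm E|e_j(z)|^2}{j!\binom nj}.\tag{4.5}$$

Put $\tau=n^{-1}\sum_k|z_k|^2$. Because $\sum_kz_k=0$, the arithmetic-geometric mean inequality gives

$$\prod_k|1+wz_k|^2\le(1+|w|^2\tau)^n,\qquad w\in\mathbb C.$$

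Cauchy's estimate, optimized over $|w|$, yields

$$|e_j(z)|^2\le\frac{n^n\,\tau^j}{j^j(n-j)^{n-j}}\le C\sqrt{j+1}\binom nj\tau^j.$$

The second inequality holds because the binomial law with parameters $n$ and $j/n$ has mode $j$ and variance at most $j$.

Fix $t>1$ with $t\|K\|_{\rm op}<1$. Then $\mathrm Ee^{t\tau}=\prod_i(1-t\kappa_{n,i})^{-1}$ is bounded for large $n$. Hence

$$T_{n,j}\le C\sqrt{j+1}\;\mathrm E\tau^j/j!\le C'\sqrt{j+1}\;t^{-j}.\tag{4.6}$$

*Step 3: the limit of the second moment.* Let $s_i=n^{-i/2}\sum_kz_k^i$, so that $s_1=0$. For $i\ge3$ and any $p<\infty$, Step 1 gives

$$\|s_i\|_{L^p}\le Cn^{-i/2}\sum_k\|\psi_k\|^i\to0.$$

The variable $s_2$ has the law of $\sum_i\kappa_{n,i}\zeta_i^2$, with $\zeta_i$ i.i.d. standard complex Gaussian. This sum converges in every $L^p$ to $s=\sum_i\kappa_i\zeta_i^2$.

By Newton's identities, $n^{-j/2}e_j(z)$ is the coefficient of $w^j$ in $\exp(\sum_i(-1)^{i-1}s_iw^i/i)$. So (4.5) gives $T_{n,2j+1}\to0$ and $T_{n,2j}\to\mathrm E|s/2|^{2j}/(j!)^2$. The law of $s$ is rotation invariant. By (4.6) and Parseval's identity,

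$$\|L_n\|^2\to\mathrm E|e^{-s/2}|^2=\prod_i(1-\kappa_i^2)^{-1/2}.$$

By (4.3), this limit equals $\mathrm E\,\ell_{I-K}(Z)^2$.

*Step 4: identification.* The elements of $V_r$ are bounded, so Lindeberg's theorem applies to $Z_n$ on $V_r$. Under $\mu_n^{\otimes n}$ its limit is $Z$. Under $\bigotimes_kf_k\gamma$, the variable $Z_n(g)$ is centered, with variance

$$\int g^2d\mu_n-\frac1n\sum_k\langle f_k,g\rangle^2\to\langle(I-K)g,g\rangle.$$

Since $Z_n$ is symmetric in the sample, both $\int L_n\,\ell^{(r)}(Z_n)\,d\mu_n^{\otimes n}$ and $\int\ell^{(r)}(Z_n)^2d\mu_n^{\otimes n}$ converge to $\mathrm E\,\ell^{(r)}(Z)^2$. With Step 3, this gives

$$\|L_n-\ell^{(r)}(Z_n)\|^2\to\mathrm E\,\ell_{I-K}(Z)^2-\mathrm E\,\ell^{(r)}(Z)^2=\eta_r^2.\qquad∎$$

Suppose now that the densities are random and satisfy (a)–(c) in probability, with deterministic $K$. Passing to almost surely convergent subsequences shows that Lemma 4.2 holds in probability. The next lemma averages over the densities.

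**Lemma 4.3.** *Let random densities satisfy (a) and (b) in probability, with deterministic $K$. Suppose that $h_n\doteq\sqrt n(p_n-1)$ converges in law in $L_0^2$ to a centered Gaussian element $h$ with covariance $\Xi$. Let $P_n$ be the shuffled law of $\mathrm E\bigotimes_kf_{n,k}\gamma$, and put $A=I-K+\Xi$. Then $P_n$ and $\gamma^{\otimes n}$ are mutually contiguous, and*

$$dP_n/d\gamma^{\otimes n}=\ell_A(\mathbb G_n)+o_P(1).$$

*Proof:* Tightness of $h_n$ gives (c). Let $x$ have law $\gamma^{\otimes n}$, independently of the densities, and put $D_n=L_n(x)\prod_kp_n(x_k)$. Then $dP_n/d\gamma^{\otimes n}=\mathrm E[D_n\mid x]$.

Consider first deterministic densities with $h_n\to h$. By (2.3), $\mu_n^{\otimes n}$ and $\gamma^{\otimes n}$ are mutually contiguous. By Lemma 4.2, $L_n-\ell^{(r)}(Z_n)$ therefore tends to zero in $\gamma^{\otimes n}$-probability, as $n\to\infty$ and then $r\to\infty$. Also $Z_n(g)=\mathbb G_n(g)-\langle h_n,g\rangle$. Using (2.3) again, we get $(D_n,\mathbb G_n)\Rightarrow(D,Z)$, where

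$$D=\ell_{I-K}\big(Z-\langle h,\cdot\rangle\big)\exp\big(Z(h)-\tfrac12\|h\|_2^2\big).$$

By the Cameron–Martin formula, $D$ is the density of the Gaussian process with mean $h$ and covariance $I-K$.

For random densities, Skorokhod's representation now gives $(D_n,h_n,\mathbb G_n)\Rightarrow(D,h,Z)$, with $h$ independent of $Z$. Averaging over $h$ shows that $\mathrm E[D\mid Z]=\ell_A(Z)$. Since $D_n\ge0$ and $\mathrm ED_n=\mathrm ED=1$, the $D_n$ are uniformly integrable.

Given $\eta>0$, choose a bounded Lipschitz function $\Phi$ of $h$ and of finitely many $Z(g)$ such that $\mathrm E|D-\Phi(h,Z)|\le\eta$. By uniform integrability,

$$\limsup_n\mathrm E|D_n-\Phi(h_n,\mathbb G_n)|\le\eta.$$

Moreover, $\mathrm E\,\Phi(h_n,z)\to\bar\Phi(z)\doteq\mathrm E\,\Phi(h,z)$, uniformly in $z$. Taking conditional expectations gives

$$\limsup_n\mathrm E\Big|\frac{dP_n}{d\gamma^{\otimes n}}-\bar\Phi(\mathbb G_n)\Big|\le\eta,\qquad\mathrm E|\ell_A(Z)-\bar\Phi(Z)|\le\eta.$$

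Now $\ell_A(\mathbb G_n)-\bar\Phi(\mathbb G_n)\Rightarrow\ell_A(Z)-\bar\Phi(Z)$, and $\eta$ is arbitrary. This proves the expansion. Contiguity follows because $\ell_A(Z)$ is strictly positive with mean one. ∎

## 5 Proofs of main results

### 5.1 Proof of Theorem 3.1

For $q=1$, equation (4.1) reads $p_n=1+h_n/\sqrt n$. By Lemma 4.1(3), Lemma 4.3 applies with $\Xi=\Lambda-I+K$. This gives $A=\Lambda$. ∎

### 5.2 Proof of Theorem 3.2

Let $\beta=\sum_{m=1}^{q-1}\beta_m$ be a centered Gaussian element of the sum of the chaoses of orders $1,\dots,q-1$. Take its covariance to be the restriction of $K$, and take it independent of $(Y,\xi)$. Put $b_{n,m}=a_{n,m}-\beta_m/\sqrt n$, so that

$$p_n=1+\sum_{m<q}b_{n,m}+\frac{h_n+\beta}{\sqrt n}.$$

By Lemma 4.1(1), there are deterministic $t_n=o(n^{-1/(2q)})$ such that, with probability tending to one, $\|b_{n,m}\|_2\le t_n^m$ for all $m<q$. On this event let $u_n$, $T_n$ and $\Theta_n$ be given by Lemma 7.2. Off this event take $u_n=0$, $T_n=\operatorname{Id}$ and $\Theta_n=1$.

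By change of variables, $T_n$ pushes $g\gamma$ forward to $(U_ng)\gamma$, where

$$U_ng=(g/\Theta_n)\circ T_n^{-1},\qquad\|U_ng\|_2^2=\int g^2\Theta_n^{-1}d\gamma.$$

By Lemma 7.2, the operators $U_n$ are uniformly bounded on $L^2$, and $U_ng\to g$ for continuous compactly supported $g$. Hence $U_n\to I$ uniformly on compact subsets of $L^2$.

Given $(Y,\beta)$, the points $T_n(X_k)$ are independent, with densities $U_nf_k$. The operators $n^{-1}\sum_kf_k\otimes f_k$ converge in trace norm, so

$$\frac1n\sum_k\|U_nf_k-f_k\|_2^2\to0$$

in probability. The new densities therefore satisfy (a) and (b) with the same $K$.

We have $U_n\Theta_n=1$ and $\sqrt n\,t_n^q\to0$. By (7.1) and the tightness of $h_n$,

$$\sqrt n\,(U_np_n-1)=U_n\big(\sqrt n\,(p_n-\Theta_n)\big)=h_n+\beta+o_P(1)\quad\text{in }L^2.$$

The limit is Gaussian with covariance $\Lambda-I+K$ on all of $L_0^2$, since $\Lambda=I$ on the low chaoses. Lemma 4.3 gives the conclusions for the points $T_n(X_k)$.

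Finally, $\max_{k\le n}|X_k|\le\log n$ with probability tending to one. On that event, $T_n(X_k)=X_k+u_n(X_k)$ for all $k\le n$. The conclusions are unaffected by a change of $o(1)$ in total variation. ∎

### 5.3 Proof of Theorem 3.3

By Lemma 4.1(2), we can choose $\varepsilon_n\to0$ such that

$$\varepsilon_n\sqrt n\to\infty,\qquad\varepsilon_n^{-2}\Delta_n(\varepsilon_n/4)\to0\ \text{ in probability}.$$

If $d<\infty$, the choice $\varepsilon_n=n^{-c}$ is allowed. We argue conditionally on $Y$.

Fix $r$, and for $A\in\mathcal A_r$ let $N_A$ be the number of sample points in $A$. The variable $\ell^{(r)}(Z_n)$ is a function of these counts. By Lemma 4.2, $L_n$ is therefore within $\eta_r+o_P(1)$, in $L^2$, of its conditional expectation given the counts.

Up to this error in total variation, the unordered sample can thus be generated in two stages. First draw the counts from their true law. Then draw $N_A$ independent points from $\mu_n(\cdot\mid A)$ for each $A$. By conditional independence, $N_A=n\mu_n(A)+O_P(\sqrt n)$.

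To realize the second stage, take an independent Poisson process $\{(X_i^*,\tau_i)\}$ with intensity $\gamma\otimes dt$, numbered so that $\tau_1<\tau_2<\cdots$. The $X_i^*$ are i.i.d. with law $\gamma$. The points $(X_i^*,\tau_i/p_n(X_i^*))$ form a Poisson process with intensity $\mu_n\otimes dt$.

In each $A$, select the $N_A$ points of this second process with the smallest time coordinate. They have the required law. They are exactly the $X_i^*\in A$ with $\tau_i\le t_A\,p_n(X_i^*)$, for a threshold $t_A=n+O_P(\sqrt n)$.

Let $\mathcal B=\{|p_n-1|>\varepsilon_n/4\}$. The expected number of $i$ with $X_i^*\in\mathcal B$ and $\tau_i\le2n\max\{1,p_n(X_i^*)\}$ is at most $C\varepsilon_n^{-2}\Delta_n(\varepsilon_n/4)$. So, with probability tending to one, there is no such $i$, and $|t_A/n-1|\le\varepsilon_n/8$ for every $A$.

On this event, every point with $\tau_i\le(1-\varepsilon_n/2)n$ is selected, and no point with $\tau_i>(1+\varepsilon_n/2)n$ is selected. Since $\tau_m=m+O_P(\sqrt m)$, both inclusions hold with probability at least $1-\eta_r-o(1)$. Letting $r\to\infty$ slowly with $n$ completes the proof. ∎

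### 5.4 Proof of Theorem 3.4

We begin with a comparison inequality.

**Lemma 5.1.** *Under Assumption 3.1 or 3.2 there is a constant $C$ such that, for every countable $\mathcal G\subset\mathcal W_q$ and every $t>0$,*

$$\limsup_nP(\|\mathbb G_n\|_{\mathcal G}>t)\le\frac Ct\limsup_m\mathrm E\|\mathbb G_m^*\|_{\mathcal G}.$$

*Proof:* Let $\alpha_m=\mathrm E\|\mathbb G_m^*\|_{\mathcal G}$, and assume that $\alpha=\limsup_m\alpha_m$ is finite. Since $\sqrt m\,\alpha_m$ is nondecreasing, the $\alpha_m$ are bounded. The one-dimensional CLT gives $\sup_{g\in\mathcal G}\|g\|_2\le\sqrt{\pi/2}\,\alpha$.

The set $\{1,\dots,n\}$ is a disjoint union of a bounded number of regular sets. This is trivial under Assumption 3.1, and it is Lemma 7.3 under Assumption 3.2. It therefore suffices to treat the sum over one regular set $J_n$.

Let $\mathcal B=\{p_n>2\}$ and $g'=g1_{\mathcal B^c}$. By Lemma 4.1(2), $n\int_{\mathcal B}p_n^2\,d\gamma\to0$ in probability. In particular, with probability tending to one, no $X_k$ with $k\in J_n$ lies in $\mathcal B$. On that event, for $g\in\mathcal W_q$,

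$$\frac1{\sqrt n}\sum_{k\in J_n}g(X_k)=\frac1{\sqrt n}\sum_{k\in J_n}\big(g'(X_k)-\langle g',f_k\rangle\big)+\langle g,h_n\rangle-\sqrt n\,\langle g,p_n1_{\mathcal B}\rangle.$$

By Cauchy–Schwarz, the supremum over $\mathcal G$ of the last term is $o_P(1)$. The supremum of the middle term has mean at most $C\alpha$.

Given $Y$, the summands of the first term are independent and centered. Symmetrization and Le Cam's Poissonization inequality [25, Lemmas 2.3.6 and 3.6.6] bound the conditional mean of its supremum by

$$\frac C{\sqrt n}\,\mathrm E\Big\|\sum_{x\in\mathcal N}\epsilon_x\,g(x)\Big\|_{\mathcal G}.$$

Here the $\epsilon_x$ are independent signs, and $\mathcal N$ is a Poisson process with intensity $np_n1_{\mathcal B^c}\gamma\le2n\gamma$. By Jensen's inequality, raising the intensity to $2n\gamma$ can only increase this mean.

Removing the signs costs a factor two. The bound becomes $2Cn^{-1/2}\mathrm E[\sqrt N\alpha_N]$, where $N$ is Poisson with mean $2n$. Its upper limit is at most $2\sqrt2\,C\alpha$. Markov's inequality completes the proof. ∎

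*Sufficiency.* Let $\mathcal G$ be Donsker. Then it is totally bounded in $L^2$. Lemma 5.1, applied to $\mathcal G(\delta)$, shows that $\mathbb G_n$ is asymptotically equicontinuous. The finite-dimensional distributions converge by [13].

*Necessity.* Suppose Assumption 3.1 holds and $\mathbb G_n$ converges to a tight Gaussian limit. Since $\Lambda$ is bounded and invertible, the intrinsic metric of the limit is equivalent to the $L^2$ metric. Thus $\mathcal G$ is totally bounded in $L^2$, and $\|\mathbb G_n\|_{\mathcal G(\delta_n)}\to0$ in probability whenever $\delta_n\to0$ [25, Example 1.5.10].

The same convergence holds for the difference of the empirical processes of two samples that are conditionally independent given $Y$. After shuffling, these samples have conditional density $L_n(x)L_n(x')$ with respect to $\mu_n^{\otimes2n}$. By Lemma 4.2, this density is bounded away from zero in probability. Hence, if $x_i,x_i'$ are conditionally i.i.d. with law $\mu_n$,

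$$n^{-1/2}\Big\|\sum_{i\le n}\big(g(x_i)-g(x_i')\big)\Big\|_{\mathcal G(\delta_n)}\to0\quad\text{in probability}.\tag{5.1}$$

Let $\gamma_n=\gamma(\cdot\mid p_n\ge1/2)$. By (c), $n\,d_{TV}(\gamma_n,\gamma)\to0$ in probability. Also $\mu_n^{\otimes2}\ge\frac15\gamma_n^{\otimes2}$ with probability tending to one. We may thus draw each pair $(x_i,x_i')$ from $\gamma_n^{\otimes2}$ with probability $1/5$, and otherwise from a law invariant under exchanging the two points.

Take $n=6m$. With probability tending to one, at least $m$ pairs are of the first type. Given the types, the summands in (5.1) are independent and symmetric. By Lévy's inequality, (5.1) remains true if we keep only the first $m$ pairs of the first type.

We may then replace $\gamma_n$ by $\gamma$. This gives $\|\mathbb G_m^*-\mathbb G_m^{**}\|_{\mathcal G(\delta_{6m})}\to0$ in probability, where $\mathbb G_m^{**}$ is an independent copy of $\mathbb G_m^*$. Conditioning on $\mathbb G_m^*$ and using Chebyshev's inequality gives

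$$(1-\delta^2/t^2)\,P\big(\|\mathbb G_m^*\|_{\mathcal G(\delta)}>2t\big)\le P\big(\|\mathbb G_m^*-\mathbb G_m^{**}\|_{\mathcal G(\delta)}>t\big).$$

Since $\delta_n\to0$ was arbitrary, $\mathcal G$ is Donsker.

*Banach spaces.* A countable norming family $\{b_j^*\}$ embeds $B$ isometrically as a closed subspace of $\ell^\infty$. Apply the result to $\mathcal G=\{b_j^*\circ G\}$. ∎

## 6 Examples and applications

### 6.1 Asymptotically linear estimators

Suppose the assumptions of Theorem 3.1 hold. Let a symmetric estimator satisfy $\sqrt n(\hat\theta_n-\theta)=\mathbb G_n^*(g)+o_P(1)$ for independent data. By contiguity, the same expansion holds for the dependent data. Therefore

$$\sqrt n(\hat\theta_n-\theta)\Rightarrow N\Big(0,\sum_{v\in\mathbb Z}\mathrm E\,g(X_0)g(X_v)\Big).$$

This also applies to estimators computed from any subordinated process $G[X_k]$.

For example, let $d<\infty$. The efficient weighted nearest neighbor entropy estimators of [9] are asymptotically linear, with $g$ equal to the centered negative log-density. For the Gaussian process $X$, they are thus asymptotically normal with variance $\frac12\sum_v\operatorname{Tr}(R(v)^*R(v))$.

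### 6.2 Testing normality under long memory

Let $d=1$. Let $\mathcal R_n$ be the squared $2$-Wasserstein distance from the empirical measure to the family of normal laws, divided by the sample variance. This is a statistic of Shapiro–Wilk type.

For independent data, [12] gives constants $c_n$ such that

$$n\mathcal R_n-c_n\Rightarrow\sum_{m\ge3}\frac{Z_m^2-1}m.$$

The proof uses a strong approximation of the quantile process, so the convergence is joint with $\mathbb G_n^*$, with $Z_m=Z(H_m/\sqrt{m!})$.

The statistic is affine invariant. Under Assumption 3.1 with $q=3$, Corollary 3.1 therefore gives

$$n\mathcal R_n-c_n\Rightarrow\sum_{m\ge3}\frac{\lambda_mZ_m^2-1}m,\qquad\lambda_m=\sum_v\rho(v)^m,$$

with the same $c_n$. This covers fractional Gaussian noise with $1/2\le H<5/6$. The threshold $5/6$ was found for other tests of normality by Beran and Ghosh [6].

### 6.3 Gaussian polytopes

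Suppose that $d<\infty$ and that Assumption 3.1 holds for some $q$. Arbitrarily slow polynomial decay of the correlations is allowed.

The convex hull of $n$ independent Gaussian points has $O((\log n)^{(d-1)/2})$ vertices on average; see [3]. Take $\varepsilon_n=n^{-c}$ in Theorem 3.3. By exchangeability, with probability tending to one every vertex of the hull of the outer sample belongs to the inner sample. Hence

$$d_{TV}\big(\operatorname{conv}\{X_1,\dots,X_n\},\ \operatorname{conv}\{X_1^*,\dots,X_n^*\}\big)\to0.$$

In particular, the CLTs of Bárány and Vu [3] for the volume and the face numbers hold for the dependent sample, with unchanged centering and scaling.

## 7 Auxiliary results

**Lemma 7.1.** *Suppose (3.1) holds with $q=1$, and $F(\omega)=\sum_vR(v)e^{-iv\omega}$ is invertible for every $\omega$. Then Assumption 3.1 holds.*

*Proof:* By continuity, $F\ge\theta I$ for some $\theta\in(0,1)$. The operator $\Sigma_0=\sum_{v\ne0}|R(v)|$ is trace-class. Polar decomposition, the identity $R(-v)=R(v)^*$ and Cauchy–Schwarz give

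$$|\langle(I-F)u,u'\rangle|^2\le\langle\Sigma_0u,u\rangle\langle\Sigma_0u',u'\rangle.$$

Let $\Pi$ be the spectral projection of $\Sigma_0$ on $(\delta,\infty)$, which has finite rank. Put $M=1+2\|\Sigma_0\|_{\rm op}/\theta$. With $u'=\Pi u$ and $u''=u-u'$,

$$\langle(I-F)u,u\rangle\le(1-\theta/2)\|u'\|^2+M\langle\Sigma_0u'',u''\rangle.$$

Thus $F\ge I-\Sigma$ for $\Sigma=(1-\theta/2)\Pi+M\Sigma_0(I-\Pi)$. This operator is trace-class, and its norm is below one when $\delta<1/M$. Parseval's identity gives (3.2). ∎

**Lemma 7.2.** *Let $\gamma$ be standard Gaussian on $\mathbb R^d$, with $d<\infty$. Let $q\ge2$ and $0<t_n\le n^{-1/(2q)}$. For $1\le m<q$, let $b_{n,m}$ belong to the $m$-th chaos, with $\|b_{n,m}\|_2\le t_n^m$.*

*For large $n$, there are a polynomial map $u_n$ of degree at most $q-2$, with coefficients $O(t_n)$, and a diffeomorphism $T_n$ equal to $\operatorname{Id}+u_n$ on $\{|x|\le\log n\}$, with the following properties. Put*

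$$\Theta_n(x)\doteq\det DT_n(x)\;e^{(|x|^2-|T_n(x)|^2)/2}.$$

*Then $T_n-\operatorname{Id}\to0$ and $\Theta_n\to1$ uniformly on $\mathbb R^d$, and*

$$\Big\|\Theta_n-1-\sum_{m<q}b_{n,m}\Big\|_2=O(t_n^q+n^{-1}).\tag{7.1}$$

*The maps depend continuously on the $b_{n,m}$, and all estimates are uniform in them.*

*Proof:* Consider polynomial maps $w_m$ of degree at most $m-1$. Put $u^t=\sum_{m=1}^{q-1}t^mw_m$ and

$$\Theta^t=\det(I+Du^t)\exp\big(-\langle x,u^t\rangle-\tfrac12|u^t|^2\big).$$

In each of $Du^t$, $\langle x,u^t\rangle$ and $|u^t|^2$, the coefficient of $t^j$ has degree at most $j$ in $x$. The coefficient of $t^m$ in $\Theta^t$ is therefore

$$\operatorname{div}w_m-\langle x,w_m\rangle+r_m,$$

where $r_m$ is a polynomial of degree at most $m$ determined by $w_1,\dots,w_{m-1}$.

The Ornstein–Uhlenbeck generator is a bijection on the centered polynomials of degree at most $m$. So we can choose the $w_m$ successively, as gradients, so that this coefficient equals $t_n^{-m}b_{n,m}$ plus a constant. The coefficients of the $w_m$ are bounded in terms of $d$ and $q$.

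Set $u_n=u^{t_n}$. For $|x|\le\log n$ and $0\le t\le t_n$, the exponent in $\Theta^t$ is bounded. Taylor's formula thus gives bounded constants $c_n$ such that, on this ball,

$$\Big|\Theta^{t_n}(x)-c_n-\sum_{m<q}b_{n,m}(x)\Big|\le Ct_n^q(1+|x|)^C.$$

Let $\chi$ be smooth, compactly supported and equal to one on the unit ball. Put

$$T_n(x)=x+\chi(x/\log n)\,u_n(x).$$

The perturbation has $C^1$ norm $O(t_n\log^Cn)$ and is supported in a ball of radius $O(\log n)$. So $T_n$ is a diffeomorphism for large $n$, and $\Theta_n\to1$ uniformly.

The Gaussian measure of $\{|x|>\log n\}$ decays faster than every power of $n$. Hence (7.1) holds with $c_n$ in place of $1$. Since $\int\Theta_n\,d\gamma=1$ and the $b_{n,m}$ are centered, $c_n=1+O(t_n^q+n^{-1})$. ∎

The last lemma uses the paving theorem [20]. It states that for each $\epsilon>0$ there is an $N$ with the following property. For every Hermitian matrix $A$ with zero diagonal, of any size, the index set splits into $N$ parts whose principal submatrices have norm at most $\epsilon\|A\|_{\rm op}$.

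**Lemma 7.3.** *Under Assumption 3.2, there are $\theta\in(0,1)$ and $N<\infty$ such that every $\{1,\dots,n\}$ splits into at most $N$ sets that are regular for $\Sigma=(1-\theta)I$.*

*Proof:* Let $F$ be the density of the absolutely continuous part of the spectral measure of $R$, with respect to $d\omega/2\pi$. Put $F_M=F1_{\{\|F\|_{\rm op}\le M\}}$. Choose $M$ and $\theta>0$ such that $\int F_M\,d\omega/2\pi\ge2\theta I$.

The correlation matrix of $(X_k)_{k\le n}$ dominates the block Toeplitz matrix with symbol $F_M$. The latter has norm at most $M$, and its diagonal blocks are at least $2\theta I$. Its off-diagonal part consists of $d^2$ scalar $n\times n$ matrices, each with zero diagonal and norm at most $2M$.

Pave the Hermitian real and imaginary parts of each of these matrices down to norm $\theta/(2d^2)$. Take the common refinement of the resulting partitions. The number of parts is bounded independently of $n$. On each part the off-diagonal blocks form a matrix of norm at most $\theta$, so the correlation matrix there is at least $\theta I$. ∎
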